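\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{prop}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}

\theoremstyle{definition}
\newtheorem{Ex}[The]{Example}
\newtheorem{Rem}[The]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Richardson multiplicities via the Gauss decomposition]
{Multiplicities on Richardson varieties via the Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce directly from the Gauss decomposition of $G$ that, at every point of a
Richardson variety $X_w\cap X^v$ in any flag variety $G/P$, the multiplicity
factors into the multiplicities of $X_w$ and of $X^v$.
\end{abstract}

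\maketitle

\section*{Introduction}

A Richardson variety \cite{R} is obtained by intersecting two Schubert varieties
in opposite position in a flag variety $G/P$. On a Schubert variety, a Borel
subgroup moves every point to a torus-fixed point, and the multiplicities at such
points have been computed in many cases (see for instance \cite{LW}). A Richardson
variety usually has too few symmetries for such a reduction, so one tries to
express its multiplicities through those of the two Schubert varieties.

Kreiman and Lakshmibai \cite[Remark~7.6.6]{KL} obtained a product formula at the
torus-fixed points of a minuscule $G/P$. Balan \cite{Ba} proved it at all points
of a cominuscule $G/P$, by comparing degrees of central projections. Knutson, Woo
and Yong \cite{KWY} then gave a much shorter proof, valid for every $G/P$ and for
many other local invariants; theirs is the simplest earlier proof known to us. In
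type~A, Chan and Pflueger \cite{CP} have extended the result to families of flags
for which a natural map from the frame bundle is smooth.

The purpose of this note is to give a simpler proof of the formula, for every
$G/P$.

We use the following notation. The group $G$ is connected and semi-simple over an
algebraically closed field $k$. We fix a maximal torus $T$, a Borel subgroup $B$
and a parabolic subgroup $P$, with $T\subset B\subset P$. We write $U$ for the
unipotent radical of $B$, and $B^-$ for the Borel subgroup with $B\cap B^-=T$.
For $v,w$ in the Weyl group, put
\[
X_w=\overline{BwP/P},\qquad X^v=\overline{B^-vP/P},\qquad X_w^v=X_w\cap X^v .
\]
Varieties are reduced but need not be irreducible, closed subsets carry their
reduced structure (see however Remark~\ref{reduced}), and points are closed
points. The Hilbert--Samuel multiplicity of a variety $Y$ at a point $y$ is
written $\mult_yY$.

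\begin{The}\label{main}
For every parabolic subgroup $P\supset B$ and every point $m\in X_w^v$,
\[
\mult_mX_w^v=\mult_mX_w\cdot\mult_mX^v .
\]
\end{The}

The main theorem of \cite{Ba} is the case where $k=\C$ and $P$ is cominuscule.
The general statement is due to \cite{KWY}.

Our proof relies on three textbook facts.
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item\label{gauss} (Gauss decomposition.) The set $UB^-$ is open in $G$, and
multiplication $U\times B^-\to UB^-$ is an isomorphism of varieties
\cite[14.14]{Bo}.
\item\label{trivial} The quotient map $\pi:G\to G/P$ is locally trivial: $G/P$ is
covered by Zariski open sets $\OO$ such that $\pi^{-1}(\OO)\simeq\OO\times P$ over
$\OO$ \cite[II.1.10]{J}.
\item\label{product} The multiplicity depends only on the local ring, equals~$1$
at a smooth point, and satisfies
$\mult_{(y,z)}(Y\times Z)=\mult_yY\cdot\mult_zZ$.
\end{enumerate}
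The idea is to replace the three varieties by their inverse images in $G$. There
the map $(u,b,g)\mapsto(ug,bg)$, which (\ref{gauss}) allows us to invert
explicitly, turns the intersection into a product.

Let us say what is saved in comparison with \cite{KWY}. That proof also uses a
locally trivial fibration and (\ref{product}). Its main step is to split an affine
chart of $G/B$ as a product of two cells, compatibly with both Bruhat
decompositions at once. This strengthens a lemma of Kazhdan and Lusztig
\cite[Lemma~A.4]{KaL}, and rests on a statement about unipotent groups, proved by
induction through the centre, a diagram chase, and a study of the differential.
The resulting slices must then be compared with the Schubert varieties. (On a
cominuscule $G/P$ one could replace the induction by the commutation of the
relevant root subgroups, but the coordinates and the slices would remain.) Here
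nothing has to be split, because we allow the extra smooth factor $U\times B^-$.
We need no root subgroups, cells, slices, differentials or induction, and we use
nothing about $X_w$ and $X^v$ except that they are closed and stable under $U$ and
$B^-$ respectively.

The underlying ideas are classical. Letting the translating group element vary is
the method of Kleiman \cite{Kl}. Working with double cosets in $G$, and exploiting
the openness of $BB^-$, goes back to Richardson \cite{R}. Brion
\cite[Section~1]{Br} combines these ideas to show that $X_w^v$ has rational
singularities, and Billey and Coskun \cite[Section~2]{BC} use general translates
to find its singular locus. Our contribution is only the observation that this
method, once written as an open immersion, gives the multiplicity at every point.

Section~\ref{lifting} moves the question from $G/P$ to $G$. In
Section~\ref{decomposition} we state the open immersion as
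Proposition~\ref{immersion} and deduce Theorem~\ref{main}; the proposition is
proved in Section~\ref{proofprop}. The Appendix recalls the definition of the
multiplicity and the proof of (\ref{product}).

\section{Lifting to $G$}\label{lifting}

For a closed subset $X$ of $G/P$, put $\tX=\pi^{-1}(X)$. Then
$\tX_w^v=\tX_w\cap\tX^v$. As $\pi$ is $G$-equivariant, $\tX_w$ is stable under
left multiplication by $U$, and $\tX^v$ under left multiplication by $B^-$.

\begin{lem}\label{lift}
If $X\subset G/P$ is closed and $g\in\tX$, then $\mult_g\tX=\mult_{\pi(g)}X$.
\end{lem}

\begin{proof}
Choose $\OO$ as in (\ref{trivial}), containing $\pi(g)$. The open neighbourhood
$\tX\cap\pi^{-1}(\OO)$ of $g$ in $\tX$ is isomorphic to $(X\cap\OO)\times P$, and
$g$ corresponds to a point with first coordinate $\pi(g)$. Since $P$ is smooth,
(\ref{product}) gives the result.
\end{proof}

\section{Gauss decomposition and proof of Theorem~\ref{main}}\label{decomposition}

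Consider the morphism
\[
\Phi:U\times B^-\times G\longrightarrow G\times G,\qquad
(u,b,g)\longmapsto(ug,\,bg).
\]
The Gauss decomposition has the following consequence, which will be checked in
Section~\ref{proofprop}.

\begin{prop}\label{immersion}
The morphism $\Phi$ restricts to an isomorphism from $U\times B^-\times\tX_w^v$
onto an open subset of $\tX_w\times\tX^v$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $g\in G$ with $\pi(g)=m$. Then $\Phi(1,1,g)=(g,g)$, and $U\times B^-$ is
smooth, so
\begin{align*}
\mult_mX_w^v
 &=\mult_{(1,1,g)}\bigl(U\times B^-\times\tX_w^v\bigr)
   &&\text{by Lemma~\ref{lift} and (\ref{product}),}\\
 &=\mult_{(g,g)}\bigl(\tX_w\times\tX^v\bigr)
   &&\text{by Proposition~\ref{immersion},}\\
 &=\mult_mX_w\cdot\mult_mX^v
   &&\text{by (\ref{product}) and Lemma~\ref{lift}.}\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{immersion}}\label{proofprop}

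By (\ref{gauss}), the set
\[
\Omega=\{(x,y)\in G\times G\ |\ xy^{-1}\in UB^-\}
\]
is open in $G\times G$. It contains the image of $\Phi$, because
$(ug)(bg)^{-1}=ub^{-1}$. Conversely, let $(x,y)\in\Omega$. By (\ref{gauss}) again,
there is a unique pair $(u,b)\in U\times B^-$ with $xy^{-1}=ub^{-1}$, and
$(x,y)\mapsto(u,b)$ is a morphism. This equation can be rewritten as
$u^{-1}x=b^{-1}y$, so the morphism $(x,y)\mapsto(u,b,u^{-1}x)$ is inverse to
$\Phi$. Hence $\Phi$ is an isomorphism from $U\times B^-\times G$ onto $\Omega$.

Now $\tX_w$ is $U$-stable and $\tX^v$ is $B^-$-stable, so that
\begin{equation}\label{stable}
ug\in\tX_w\iff g\in\tX_w,\qquad\qquad bg\in\tX^v\iff g\in\tX^v .
\end{equation}
Therefore $\Phi$ maps the closed subvariety $U\times B^-\times\tX_w^v$
isomorphically onto $\Omega\cap(\tX_w\times\tX^v)$, which is open in
$\tX_w\times\tX^v$.\qed

\begin{Ex}
Take $G=SL_n$, with $B$ upper triangular. A pair $(x,y)$ lies in $\Omega$ when the
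lower right $i\times i$ minor of $xy^{-1}$ is non-zero for every $i$, and
$\Phi^{-1}(x,y)$ is computed by Gaussian elimination on $xy^{-1}$.
\end{Ex}

\begin{Rem}\label{reduced}
Theorem~\ref{main} is unchanged if $X_w\cap X^v$ is read as a scheme-theoretic
intersection, since that scheme is reduced. This well-known fact also follows from
the argument above. By (\ref{stable}), the isomorphism $\Phi$ identifies the
subvarieties $U\times B^-\times\tX_w$ and $U\times B^-\times\tX^v$ with
$\Omega\cap(\tX_w\times G)$ and $\Omega\cap(G\times\tX^v)$. The scheme-theoretic
intersection of the last two is $\Omega\cap(\tX_w\times\tX^v)$, which is reduced.
So the scheme $\tX_w\cap\tX^v$ is reduced, and by (\ref{trivial}) so is
$X_w\cap X^v$.
\end{Rem}

\appendix
\section*{Appendix.\ Multiplicity on a product}

Let $y$ be a point of a variety $Y$, and $\mathfrak m$ the maximal ideal of its
local ring. By the Hilbert--Serre theorem, there is a unique expression
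\[
h_{Y,y}(t):=\sum_{n\ge0}\dim_k(\mathfrak m^n/\mathfrak m^{n+1})\,t^n
=\frac{H(t)}{(1-t)^d}
\]
with $d\ge0$, $H\in\Z[t]$ and $H(1)\ne0$. The multiplicity $\mult_yY$ is $H(1)$,
the degree of the tangent cone. It visibly depends only on the local ring. At a
smooth point, $\bigoplus_n\mathfrak m^n/\mathfrak m^{n+1}$ is a polynomial ring,
so $H=1$. To complete the proof of (\ref{product}), it is thus enough to show that
\begin{equation}\label{series}
h_{Y\times Z,(y,z)}=h_{Y,y}\;h_{Z,z}.
\end{equation}

We may take $Y$ and $Z$ affine, with coordinate rings $R$ and $S$. Let
$\mathfrak a\subset R$ and $\mathfrak b\subset S$ be the ideals of $y$ and $z$.
The ideal of $(y,z)$ in $R\otimes_kS$ is
$\mathfrak c=\mathfrak a\otimes S+R\otimes\mathfrak b$, and the three series can
be computed from the powers of these maximal ideals without localizing. Fix $n$.
Choose a decomposition of vector spaces $R=R_0\oplus\dots\oplus R_{n+1}$ such that
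$\mathfrak a^i=R_i\oplus\dots\oplus R_{n+1}$ for all $i\le n+1$, and do the same
for $S$ and $\mathfrak b$. For $r\le n+1$ we then have
\[
\mathfrak c^r=\sum_{i+j=r}\mathfrak a^i\otimes\mathfrak b^j
=\bigoplus_{i+j\ge r}R_i\otimes S_j .
\]
Taking $r=n$ and $r=n+1$ gives
\[
\mathfrak c^n/\mathfrak c^{n+1}\simeq\bigoplus_{i+j=n}R_i\otimes S_j
\simeq\bigoplus_{i+j=n}(\mathfrak a^i/\mathfrak a^{i+1})\otimes
(\mathfrak b^j/\mathfrak b^{j+1}),
\]
and (\ref{series}) follows by counting dimensions.\qed

\end{document}
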